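\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,fullpage}
\usepackage[all]{xy}
\usepackage{hyperref}

\newcommand{\OO}{\mathscr O}
\newcommand{\sF}{\mathscr F}
\newcommand{\sG}{\mathscr G}
\newcommand{\sW}{\mathscr W}
\newcommand{\bC}{\mathbb C}
\newcommand{\bD}{\mathbb D}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\DB}[1]{\underline\Omega^0_{#1}}
\newcommand{\uw}{\underline\omega}
\newcommand{\sHom}{\mathscr H\!om}
\newcommand{\sExt}{\mathscr E\!xt}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\MHM}{MHM}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\depth}{depth}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
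\newtheorem{setup}[theorem]{Setup}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{theorem}

\begin{document}

\title{Du Bois singularities and the canonical sheaves of triple covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We remove the Cohen-Macaulay hypothesis from the criterion of Kov\'acs, Schwede and Smith for Du~Bois singularities, at the cost of replacing the resolution by alterations of degree at most three. A normal complex variety $X$ is Du~Bois if and only if, for every $i$, there are such an alteration $\pi:X'\to X$, with reduced exceptional divisor $G$, and a morphism $\pi_*\omega_{X'}(G)[i]\to\omega_X^\bullet$ that is surjective on cohomology in degree $-i$. The bound three is optimal in every dimension $d\geq 3$. We also give a version for non-normal schemes, and we show that the original criterion holds unchanged whenever $\omega_X$ has no self-extensions in degrees $1,\dots,d-2$.
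\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a normal complex variety of dimension $d$. It has \emph{Du~Bois} (or \emph{DB}) singularities if $\OO_X$ is naturally quasi-isomorphic to $\DB X$, the zeroth graded piece of the Deligne-Du~Bois complex \cite{DB}. That complex is built from a hyperresolution, so one would like to recognize DB singularities from simpler data. Kov\'acs, Schwede and Smith did this for Cohen-Macaulay $X$. If $\pi:X'\to X$ is a log resolution with reduced exceptional divisor $G$, then such an $X$ is Du~Bois exactly when
\[
\pi_*\omega_{X'}(G)\simeq\omega_X \tag{$*$}
\]
\cite[Theorem 1.1]{KSS}.

Without the Cohen-Macaulay hypothesis, $(*)$ is still necessary; see \cite{GK,Park} for this and for the extension of forms of lower degree. It is sufficient when $K_X$ is Cartier, since log canonical singularities are Du~Bois \cite{KK}, but not in general (Example~\ref{ex:naive}). The injectivity theorem of Kov\'acs and Schwede \cite{KS} explains what is missing. If $\uw_X^\bullet$ denotes the Grothendieck dual of $\DB X$, there are inclusions
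\[
h^{-i}(\uw_X^\bullet)\subseteq h^{-i}(\omega_X^\bullet),
\]
and $X$ is Du~Bois when all of them are equalities. Condition $(*)$ is the equality for $i=d$. The subsheaves with $i<d$ can be computed after embedding $X$ in a smooth variety, from an embedded resolution \cite{Sch} or from the Hodge filtration on local cohomology \cite{MP}. The injectivity theorem has also been extended to the higher graded pieces of the Deligne-Du~Bois complex \cite{Kov25,CDO}. As far as we know, however, the sheaf $\pi_*\omega_{X'}(G)$ has not been used to characterize DB singularities of arbitrary depth.

We show that this same sheaf accounts for every $i$, provided that $\pi$ is allowed to have degree three. A \emph{log alteration} is a projective, surjective, generically finite morphism from a smooth variety whose reduced exceptional divisor has simple normal crossings.

\begin{theorem}[see Theorem~\ref{thm:main}]\label{intro:main}
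A normal variety $X$ has DB singularities if and only if for every $i$ there are a log alteration $\pi:X'\to X$ of degree at most $3$, with reduced exceptional divisor $G$, and a morphism
\[
\pi_*\omega_{X'}(G)[i]\longrightarrow\omega_X^\bullet
\]
in the derived category that induces a surjection $\pi_*\omega_{X'}(G)\to h^{-i}(\omega_X^\bullet)$. For $i=d$ one may use any log resolution.
\end{theorem}

If $X$ is Cohen-Macaulay, only $i=d$ matters. A surjection between torsion-free sheaves of rank one is an isomorphism, so in this case we recover $(*)$.

We prove more, for every normal $X$: the sheaf $h^{-i}(\uw_X^\bullet)$ is the largest image of such a morphism, as $\pi$ ranges over log alterations of all degrees. Two triple covers attain it for all $i<d$. So does a single alteration of degree at most $9$, and so does every alteration that dominates it. The degree in Theorem~\ref{intro:main} cannot be lowered.

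\begin{theorem}[=Theorem~\ref{thm:sharp}]
For every $d\geq3$ there is a normal DB variety $X$ of dimension $d$ such that, for log alterations of degree at most $2$, no morphism $\pi_*\omega_{X'}(G)[d-1]\to\omega_X^\bullet$ is surjective on $h^{1-d}$.
\end{theorem}

Thus $3$ is the optimal bound when each $i$ is treated separately. For one alteration serving all $i$ at once, the optimal bound lies between $3$ and $9$, and we do not determine it.

By local duality, the criterion can be stated without the derived category.

\begin{corollary}[=Corollary~\ref{cor:local}]
A normal variety $X$ has DB singularities if and only if for every closed point $x$ and every nonzero $\eta\in H^i_x(\OO_X)$ there are a log alteration of degree at most $3$ and a form $s\in(\pi_*\omega_{X'}(G))_x$ with $s\eta\neq0$ in $H^i_x(\pi_*\omega_{X'}(G))$.
\end{corollary}

The method also enlarges the class of varieties for which no cover is needed. The next statement contains both the Cohen-Macaulay case and the case where $K_X$ is Cartier.

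\begin{theorem}[=Theorem~\ref{thm:ext}]\label{intro:ext}
Let $X$ be a normal variety of dimension $d$ with $\sExt^j(\omega_X,\omega_X)=0$ for $1\leq j\leq d-2$. Then $X$ has DB singularities if and only if $(*)$ holds.
\end{theorem}

Section~\ref{sec:nonnormal} extends the criterion to all reduced schemes. Triple covers still suffice for those that are equidimensional and $S_2$.

Several ideas come from earlier work. Blickle, Schwede and Tucker described multiplier and test ideals by traces from alterations \cite{BST}. Closest in form to Theorem~\ref{intro:main} is McDonald's description of the multiplier ideal by arbitrary maps $\pi_*\omega_{X'}\to\OO_X$ \cite{McD}. The proof of Theorem~\ref{intro:ext} follows the pattern of Kov\'acs's splitting criterion \cite{Kov99} and of an argument of Ma and Schwede for rational singularities \cite{MS}. We handle lowest Hodge pieces as Saito \cite{Sai00} and Park \cite{Park} do. Our use of Artin vanishing is modeled on Beilinson's \cite{Bei}. Finally, the fact that a cover defined by three functions can record cohomology in all degrees parallels Bruns's theorem on ideals with three generators \cite{Bru}.

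\section{Preliminaries}

All schemes are reduced and quasi-projective over $\bC$, and closed subsets carry their reduced structure. A \emph{variety} is an irreducible scheme. We write $h^a$ for the cohomology sheaves of a complex, and $D^{\leq a}$ for the complexes with no cohomology above degree $a$. The depth of a scheme is the minimum of the depths of its local rings at closed points.

\subsection{Log Alterations}

Let $X$ be a normal variety and $\pi:X'\to X$ a projective, surjective, generically finite morphism from a smooth variety. Its \emph{reduced exceptional divisor} $G$ is the sum of the prime divisors whose images have codimension at least two.

\begin{definition}
We call $\pi$ a \emph{log alteration} if $G$ has simple normal crossings. In that case we put $\sW_\pi=\pi_*\omega_{X'}(G)$.
\end{definition}

Suppose that $S\subset X$ is closed of codimension at least two, and that $Y^*\to X\setminus S$ is a finite surjection from a smooth variety. By Hironaka's theorem it extends to a log alteration with $X'\setminus G=Y^*$. In the same way, every alteration of $X$ is birationally dominated by a log alteration.

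\begin{lemma}\label{lem:summand}
Let $\pi':X'\to X$ and $\pi'':X''\to X$ be log alterations with $\bC(X')\subseteq\bC(X'')$ over $\bC(X)$. Then $\sW_{\pi'}$ is a direct summand of $\sW_{\pi''}$. If the two fields are equal, so are the two sheaves.
\end{lemma}

\begin{proof}
Dominating both by a log alteration birational to $X''$, we reduce to the case of a morphism $\phi:X''\to X'$. Let $G'$ and $G''$ be the reduced exceptional divisors. Since $\phi^{-1}(G')\subseteq G''$, pull-back of logarithmic forms gives a map $\sW_{\pi'}\to\sW_{\pi''}$.

The morphism $\phi$ is finite over the generic point of any prime divisor $D\subset X'$, and a divisor dominating $D$ lies in $G''$ if and only if $D$ lies in $G'$. Hence the trace of rational forms gives a map $\sW_{\pi''}\to\sW_{\pi'}$. The composite is multiplication by $\deg\phi$. When $\deg\phi=1$, both maps are the identity on rational forms.
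\end{proof}

\subsection{Du Bois Singularities and Duality}

Let $X$ be a scheme with normalized dualizing complex $\omega_X^\bullet$. Put
\[
\uw_X^\bullet=R\sHom_X(\DB X,\omega_X^\bullet),\qquad
\omega_X^{(i)}=h^{-i}(\omega_X^\bullet),\qquad
\uw_X^{(i)}=h^{-i}(\uw_X^\bullet).
\]

\begin{theorem}[{\cite[Theorem 3.3]{KS}}]\label{thm:inj}
The dual of $\OO_X\to\DB X$ induces an injection $\uw_X^{(i)}\to\omega_X^{(i)}$ for every $i$.
\end{theorem}

We regard $\uw_X^{(i)}$ as a subsheaf of $\omega_X^{(i)}$. By biduality, $X$ is Du~Bois if and only if the two agree for all $i$. By local duality, they agree at a closed point $x$ if and only if $H^i_x(\OO_X)\to H^i_x(\DB X)$ is injective.

Let $\rho:\widetilde X\to X$ be a resolution that is an isomorphism outside a closed subset $\Sigma$, and suppose that $F=\rho^{-1}(\Sigma)$ is a simple normal crossing divisor. Then there is an exact triangle
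\begin{equation}\label{eq:triangle}
R\rho_*\OO_{\widetilde X}(-F)\to\DB X\to\DB\Sigma\xrightarrow{+1},
\end{equation}
compatible with the sequence $0\to\mathscr I_\Sigma\to\OO_X\to\OO_\Sigma\to0$; see \cite[\S4]{KSS}.

\subsection{Mixed Hodge Modules}

We use Saito's categories $D^b\MHM(X)$ and their six operations \cite[\S4]{Sai90}. We denote the constant object by $\bQ_X$, its dual by $\bD_X$, and the cohomology objects of $N$ by $H^aN$. We need the following facts.

\begin{itemize}
\item[(H1)] Embed $X$ in a smooth variety $W$. An object $M\in\MHM(X)$ has an underlying filtered right $\mathscr D_W$-module. Its graded de Rham complex $\gr_pM$ has the term $\gr^F_{p-k}M\otimes\bigwedge^kT_W$ in degree $-k$, and it is a complex of $\OO_X$-modules. This defines triangulated functors $\gr_p:D^b\MHM(X)\to D^b_{\rm coh}(X)$, which commute with proper direct images \cite[2.3.7, 3.2.6]{Sai88}, \cite[1.3, 2.8]{Sai00}. By the definition of the external product,
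\[
\gr_0(M\boxtimes N)=\bigoplus\nolimits_a\gr_{-a}M\boxtimes\gr_aN.
\]
\item[(H2)] We have $\gr_{-p}\bQ_X\simeq\underline\Omega_X^p[-p]$, and $\gr_p\bD_X=0$ for $p<0$. There is a morphism $\tau:\gr_0\bD_X\to\omega_X^\bullet$ which is locally isomorphic to $\uw_X^\bullet\to\omega_X^\bullet$. If $Y$ is smooth and $j:U\to Y$ is the complement of a simple normal crossing divisor $G$, then $\gr_0(j_*\bD_U)\simeq\omega_Y(G)[\dim Y]$. See \cite[0.2, 0.3, 5.3]{Sai00} and \cite[Lemma 3.2]{Park}.
\item[(H3)] If $\gr_pN=0$ for all $p<k$, then $\gr_p(g_*N)=0$ for all $p<k$ and every morphism $g$ \cite[Lemma 3.4]{Park}.
\item[(H4)] If $g$ is affine and $H^aN=0$ for $a>b$, then $H^a(g_*N)=0$ for $a>b$ \cite[4.1.1]{BBD}.
\end{itemize}

\begin{lemma}\label{lem:lowest}
If $\gr_pN=0$ for all $p<0$, then $F_{-1}H^aN=0$ and $h^a(\gr_0N)=F_0H^aN$ for all $a$.
\end{lemma}

\begin{proof}
Suppose that $F_{p-1}H^aN=0$ for all $a$, as is the case for $p\ll0$. Then $\gr_pH^aN$ is the sheaf $F_pH^aN$ in degree zero, and therefore $h^a(\gr_pN)=F_pH^aN$. Now apply induction on $p$, up to $p=0$.
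\end{proof}

Fix a scheme $X$. For an $X$-scheme $g:U\to X$, not necessarily proper, put
\[
\Lambda(U)=\gr_0(g_*\bD_U)\in D^b_{\rm coh}(X).
\]
By (H2) and (H3), Lemma~\ref{lem:lowest} applies to $g_*\bD_U$. The morphism $\tau:\Lambda(X)\to\omega_X^\bullet$ identifies $h^{-i}\Lambda(X)$ with $\uw_X^{(i)}$.

\begin{lemma}\label{lem:Lambda}
Let $U$ be an $X$-scheme.
\begin{itemize}
\item[(a)] A proper $X$-morphism $U'\to U$ induces a map $\Lambda(U')\to\Lambda(U)$, compatible with composition and with restriction to open subsets of $U$. It is an isomorphism if $U'\to U$ is bijective. For $N\subseteq U$ closed there is an exact triangle $\Lambda(N)\to\Lambda(U)\to\Lambda(U\setminus N)\xrightarrow{+1}$.
\item[(b)] If $f:Y\to X$ is projective, $Y$ is a smooth variety and $G\subset Y$ is a simple normal crossing divisor, then $\Lambda(Y\setminus G)\simeq Rf_*\omega_Y(G)[\dim Y]$.
\item[(c)] If $\dim U\leq e$, then $h^a\Lambda(U)=0$ for $a<-e$. Moreover, $h^{-e}\Lambda(U)$ does not change when a closed subset of dimension at most $e-2$ is removed from $U$.
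\item[(d)] If $T$ is an abelian variety of dimension $t$, then $\Lambda(U\times T)\simeq\bigoplus_{a=0}^t\Lambda(U)[a]^{\oplus\binom ta}$.
\item[(e)] If $U$ is affine over $X$ and $\depth U\geq k$, then $\Lambda(U)\in D^{\leq-k}$.
\end{itemize}
\end{lemma}

\begin{proof}
The map in (a), for $\phi:U'\to U$, comes from the adjunction $\phi_*\bD_{U'}=\phi_!\phi^!\bD_U\to\bD_U$. A proper bijection is a homeomorphism, so in that case this is an isomorphism. The triangle is the localization triangle. Part (b) follows from (H1) and (H2).

For (c), stratify $U$ by smooth varieties. Each stratum has the form considered in (b), so the triangle in (a) gives the vanishing. The same triangle then gives the second assertion.

For (d), the K\"unneth formula and (H1) give $\Lambda(U\times T)\simeq\Lambda(U)\otimes_\bC R\Gamma(T,\omega_T[t])$.

For (e), we have $\omega_U^{(i)}=0$ for $i<k$, and hence $\uw_U^{(i)}=0$ for $i<k$ by Theorem~\ref{thm:inj}. Let $N'\to\bD_U\to N''$ be the truncation triangle with $N'$ in degrees $\leq-k$ and $N''$ in degrees $>-k$. By Lemma~\ref{lem:lowest}, $F_0H^aN''=0$ for all $a$. Thus $\gr_pN''=0$ for $p\leq0$, and (H3) gives $\Lambda(U)\simeq\gr_0(g_*N')$. The latter lies in $D^{\leq-k}$ by (H3), (H4) and Lemma~\ref{lem:lowest}.
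\end{proof}

By (c), when $\dim U\leq e$ there is a truncation map $(h^{-e}\Lambda(U))[e]\to\Lambda(U)$. This is how we will produce morphisms out of a shifted sheaf.

\section{Proof of the Main Theorem}

By the \emph{image} of a morphism $\sF[i]\to\omega_X^\bullet$, where $\sF$ is a sheaf, we mean the image of the induced map $\sF\to\omega_X^{(i)}$. Here is the precise form of Theorem~\ref{intro:main}.

\begin{theorem}\label{thm:main}
Let $X$ be a normal variety of dimension $d$.
\begin{itemize}
\item[(i)] For every log alteration $\pi$, the image of every morphism $\sW_\pi[i]\to\omega_X^\bullet$ is contained in $\uw_X^{(i)}$.
\item[(ii)] There are log alterations $\pi_1,\pi_2$ of degree at most $3$ such that some morphism $\sW_\pi[i]\to\omega_X^\bullet$ has image exactly $\uw_X^{(i)}$ in each of the following cases:
\[
i=d\text{ and }\pi\text{ is arbitrary};\qquad i=d-1\text{ and }\pi=\pi_1;\qquad i\leq d-2\text{ and }\pi=\pi_2.
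\]
\item[(iii)] There is an extension of $\bC(X)$ of degree at most $9$ such that every log alteration whose function field contains it admits such morphisms for all $i$.
\end{itemize}
In particular, $X$ has DB singularities if and only if every $\omega_X^{(i)}$ is the image of a morphism $\sW_\pi[i]\to\omega_X^\bullet$ with $\deg\pi\leq3$.
\end{theorem}

The following notation is also used in Section~\ref{sec:nonnormal}, so we do not yet assume that $X$ is normal.

\begin{setup}\label{setup}
Let $X$ be a scheme of dimension $d$, and put
\[
Z_j=\bigcup_{i\leq d-j}\Supp\omega_X^{(i)}.
\]
Then $X=Z_0\supseteq Z_1\supseteq\dots\supseteq Z_{d+1}=\emptyset$. Local duality gives $\dim Z_j\leq d-j$ and $\depth(X\setminus Z_j)\geq d-j+1$. If $X$ is equidimensional, a scheme point $x$ lies in $Z_j$ exactly when $\dim\OO_{X,x}-\depth\OO_{X,x}\geq j$. Consequently
\begin{equation}\label{eq:S2}
\dim Z_j\leq d-j-2\quad\text{for $j\geq1$, if $X$ is equidimensional and $S_2$.}
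\end{equation}

Let $T$ be a smooth projective scheme of pure dimension $t$, with a very ample line bundle $A$. Given a closed subset $B\subseteq X$, choose a line bundle $L$ and a finite-dimensional space $V\subseteq H^0(X,\mathscr I_B\otimes L)$ that embeds $X\setminus B$ in projective space. A \emph{general hypersurface through $B$} is the zero set in $X\times T$ of a general element of $V\otimes H^0(T,A)$. Its complement is affine over $X$ and is contained in $(X\setminus B)\times T$.
\end{setup}

The proof has three steps. First we show that $\DB X$ acts on $\sW_\pi$, which gives (i). Next we prove a Lefschetz theorem for complete intersections in $X\times T$. When $T$ is a plane cubic, it produces a triple cover that handles $i=d-1$. Finally, taking $T$ of large dimension, we transfer all the remaining cohomology to the top forms of a subset $C\subset X$ of codimension two. We recover those forms as residues from a second triple cover.

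\begin{proposition}\label{prop:action}
Let $\sF=h^b\Lambda(U)$ for an $X$-scheme $g:U\to X$ and an integer $b$. Then the natural map $\sF\to\DB X\otimes^L\sF$ has a left inverse $\mu$.
\end{proposition}

\begin{proof}
We may replace $X$ by a projective closure, and then by a connected component. So $X$ is a connected closed subscheme of a projective space $\bP$, and $H^0(X,\DB X)=\bC\cdot1$. Put $M=H^b(g_*\bD_U)$. By Lemma~\ref{lem:lowest}, $F_{-1}M=0$ and $\gr_0M=\sF$.

Let $\Delta:X\to X\times X$ be the diagonal. The object $\bQ_X\boxtimes M$ is the pull-back of $M$ by the second projection, so adjunction gives $u:\bQ_X\boxtimes M\to\Delta_*M$. Restrict $\gr_0u$ to the summand with $a=0$ in (H1). We obtain
\[
\nu:\DB X\boxtimes\sF\to\Delta_*\sF,
\]
whose adjoint is a morphism $\mu':\DB X\otimes^L\sF\to\sF$. Let $\theta$ be the composite of $\sF\to\DB X\otimes^L\sF$ with $\mu'$. Equivalently, $\theta$ is the map
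\[
\sF=H^0(X,\DB X)\otimes_\bC\sF\to\sF
\]
obtained by pushing $\nu$ forward to the second factor and taking $h^0$. It suffices to prove that $\theta$ is surjective. Indeed, a surjective endomorphism of a coherent sheaf is invertible, and we can then take $\mu=\theta^{-1}\mu'$.

Let $q:\bP\times X\to X$ be the projection, and consider the composite
\[
w:q^*M=\bQ_\bP\boxtimes M\to\bQ_X\boxtimes M\xrightarrow{u}\Delta_*M.
\]
The adjunction map $M\to q_*q^*M$ is a right inverse of $q_*w$. By (H1), the induced map
\[
\bigoplus_{a\geq0}h^0\bigl(R\Gamma(\bP,\Omega_\bP^a[-a])\otimes_\bC\gr_aM\bigr)\longrightarrow\sF
\]
is therefore surjective. The complex $R\Gamma(\bP,\Omega^a_\bP[-a])$ lives in degree $2a$. The complex $\gr_aM$ lives in degrees $\geq-a$, because $F_{-1}M=0$. Hence only the summand with $a=0$ can be nonzero. On that summand the map factors through $\theta$, so $\theta$ is surjective.
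\end{proof}

\begin{corollary}\label{cor:factor}
With $\sF$ as above, the image of every morphism $\varphi:\sF[i]\to\omega_X^\bullet$ is contained in $\uw_X^{(i)}$.
\end{corollary}

\begin{proof}
The adjoint of $\varphi\circ\mu[i]$ is a morphism $\sF[i]\to R\sHom_X(\DB X,\omega_X^\bullet)=\uw_X^\bullet$. Since $\mu$ is a left inverse, composing it with $\uw_X^\bullet\to\omega_X^\bullet$ gives back $\varphi$.
\end{proof}

We turn to the construction of morphisms with large image.

\begin{proposition}\label{prop:Lefschetz}
In Setup~\ref{setup}, let $C\subseteq X$ be closed and put $X^\circ=X\setminus C$. For $1\leq j\leq r$ let $H_j\subseteq X\times T$ be a general hypersurface through $C\cup Z_j$. Put
\[
\Gamma=(X^\circ\times T)\cap H_1\cap\dots\cap H_r,\qquad e=d+t-r.
\]
Then $h^{-e}\Lambda(\Gamma)\to h^{-e}\Lambda(X^\circ\times T)$ is surjective.
\end{proposition}

\begin{proof}
Let $U_j$ be the complement of $H_j$ in $X\times T$, and put $b=-d-t-1$. Each $U_j$ is affine over $X$, and $\depth U_j\geq-(b+j)$. We claim that any open subsets $U_1,\dots,U_r$ with these two properties satisfy
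\[
\Lambda(U_1\cup\dots\cup U_r)\in D^{\leq b+r}.
\]

For $r=1$ this is Lemma~\ref{lem:Lambda}(e). In general put $U'=U_1\cup\dots\cup U_{r-1}$. The sets $U_j\cap U_r$ with $j<r$ again have both properties. So, by induction, $\Lambda(U')$ and $\Lambda(U'\cap U_r)$ lie in $D^{\leq b+r-1}$. Also $\Lambda(U_r)\in D^{\leq b+r}$. The set $N=U_r\setminus U'$ is closed in $U_r$ and in $U'\cup U_r$. The triangle for $N\subseteq U_r$ gives $\Lambda(N)\in D^{\leq b+r}$, and the triangle for $N\subseteq U'\cup U_r$ then proves the claim.

The union of the $U_j$ is the complement of $\Gamma$ in $X^\circ\times T$, and $b+r=-e-1$. The result now follows from the triangle for $\Gamma\subseteq X^\circ\times T$.
\end{proof}

\begin{proposition}\label{prop:cubic}
Let $X$ be a normal variety of dimension $d\geq3$, and let $C\subset X$ be a closed subset, possibly empty, with $\dim C\leq d-2$. There are a log alteration $\pi$ of degree $3$ and a morphism $\sW_\pi[d-1]\to\Lambda(X\setminus C)$ that is surjective on $h^{1-d}$.
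\end{proposition}

\begin{proof}
Apply Proposition~\ref{prop:Lefschetz} with $r=1$, with $T\subset\bP^2$ a smooth cubic, and with $A=\OO_T(1)$. Then $e=d$, and $\Gamma\subset X^\circ\times T$ is given by an equation
\[
f_0y_0+f_1y_1+f_2y_2=0.
\]
Here the $y_k$ are the coordinates of $\bP^2$, and the $f_k$ are general sections vanishing on $C\cup Z_1$. By Lemma~\ref{lem:Lambda}(d), $\Lambda(X^\circ)[1]$ is a direct summand of $\Lambda(X^\circ\times T)$. Put $\sF=h^{-d}\Lambda(\Gamma)$. The composite
\[
\sF[d]\to\Lambda(\Gamma)\to\Lambda(X^\circ\times T)\to\Lambda(X^\circ)[1]
\]
is then surjective on $h^{-d}$.

Let $N\subset X$ be the common zero set of $f_0,f_1,f_2$. By \eqref{eq:S2} and the generality of the $f_k$, we have $\dim(N\setminus C)\leq d-3$. The projection $\Gamma\to X^\circ$ is finite outside $N$, and its fibers over $N\setminus C$ are curves. So the part of $\Gamma$ over $N$ has dimension at most $d-2$.

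It remains to identify $\sF$. Let $S=N\cup\Sing X$, a subset of codimension at least two, and let $\Gamma^*$ be the part of $\Gamma$ over $X\setminus S$. Then $\dim(\Gamma\setminus\Gamma^*)\leq d-2$. By Bertini's theorems $\Gamma^*$ is smooth and irreducible, and it is finite of degree $3$ over $X\setminus S$. Extend it to a log alteration $\pi:X'\to X$ with $X'\setminus G=\Gamma^*$. Parts (c) and (b) of Lemma~\ref{lem:Lambda} give $\sF\simeq h^{-d}\Lambda(\Gamma^*)\simeq\sW_\pi$.
\end{proof}

The freedom to choose $C$ is what keeps the degree independent of the dimension.

\begin{proposition}\label{prop:codim2}
Let $X$ be equidimensional and $S_2$, of dimension $d\geq3$. There is a closed subset $C\subset X$ with $\dim C\leq d-2$ and with the following property. For every $0\leq i\leq d-2$ there is a morphism
\[
\bigl(h^{1-d}\Lambda(X\setminus C)\bigr)[i]\to\Lambda(X)
\]
that is surjective on $h^{-i}$.
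\end{proposition}

\begin{proof}
Let $T=T_1\sqcup T_2$ be the disjoint union of two abelian varieties of dimension $t=d$. For $1\leq j\leq t+2$ choose a general hypersurface $H_j$ through $Z_j$. Let $\Gamma=\bigcap H_j\subset X\times T$, and let $C$ be its image in $X$.

Over $Z_m\setminus Z_{m+1}$, the hypersurfaces $H_{m+1},\dots,H_{t+2}$ are general members of base point free systems. The part of $\Gamma$ over this set therefore has dimension at most $\dim Z_m+m-2$. By \eqref{eq:S2}, $\dim\Gamma\leq d-2$, and the part of $\Gamma$ over $Z_1$ has dimension at most $d-4$.

Next consider the triples $(x,y,y')\in(X\setminus Z_1)\times T\times T$ with $y\neq y'$. Since $A$ is very ample, passing through $(x,y)$ and $(x,y')$ imposes two independent linear conditions on each $H_j$. So the triples for which both points lie in $\Gamma$ form a set of dimension at most
\[
d+2t-2(t+2)=d-4.
\]
Let $N\subseteq C$ be the union of $C\cap Z_1$ with the closure of the image of this set. Both $N$ and its preimage in $\Gamma$ have dimension at most $d-4$, and $\Gamma\to C$ is a proper bijection over $C\setminus N$. By Lemma~\ref{lem:Lambda}(a) and (c), the natural map
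\[
\sG:=h^{2-d}\Lambda(\Gamma)\longrightarrow h^{2-d}\Lambda(C)
\]
is an isomorphism. The triangle for $C\subset X$ thus gives an exact sequence
\[
h^{1-d}\Lambda(X\setminus C)\xrightarrow{\ \partial\ }\sG\xrightarrow{\ \alpha\ }h^{2-d}\Lambda(X),
\]
in which $\alpha$ is induced by $\Gamma\to X$.

By Proposition~\ref{prop:Lefschetz}, applied with $X^\circ=X$, the map
\[
(\beta_1,\beta_2):\sG\to h^{2-d}\Lambda(X\times T_1)\oplus h^{2-d}\Lambda(X\times T_2)
\]
is surjective. We have $\alpha=\gamma_1\beta_1+\gamma_2\beta_2$, where $\gamma_k$ is induced by the projection $X\times T_k\to X$. This projection has a section, so $\gamma_2$ is surjective. Given a germ $v_1$ of the first summand, choose $v_2$ with $\gamma_2v_2=-\gamma_1v_1$. Any lift of $(v_1,v_2)$ to $\sG$ lies in $\ker\alpha$. It follows that $\beta_1\partial$ is surjective.

Finally, fix $i$ and put $a=d-2-i$. By Lemma~\ref{lem:Lambda}(d), $\Lambda(X)[a]$ is a direct summand of $\Lambda(X\times T_1)$. The composite
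\[
\bigl(h^{1-d}\Lambda(X\setminus C)\bigr)[d-2]\xrightarrow{\partial}\sG[d-2]\to\Lambda(\Gamma)\to\Lambda(X\times T)\to\Lambda(X\times T_1)\to\Lambda(X)[a]
\]
is therefore surjective on $h^{2-d}$. Its shift by $-a$ is the required morphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have $\sW_\pi=h^{-d}\Lambda(X'\setminus G)$, so (i) follows from Corollary~\ref{cor:factor}.

For (ii) it is enough to find morphisms $\sW_\pi[i]\to\Lambda(X)$ that are surjective on $h^{-i}$, and to compose them with $\tau$. Let $\pi$ be a log resolution with $X'\setminus G=X\setminus\Sing X$. Then $\sW_\pi\simeq h^{-d}\Lambda(X)$ by Lemma~\ref{lem:Lambda}(c). This settles $i=d$ for this $\pi$, and hence for every $\pi$ by Lemma~\ref{lem:summand}. If $d\leq2$, then $X$ is Cohen-Macaulay and nothing remains to be proved.

Suppose that $d\geq3$. Proposition~\ref{prop:cubic} with $C=\emptyset$ gives $\pi_1$. Applied to the subset $C$ of Proposition~\ref{prop:codim2}, it gives $\pi_2$ and a surjection $\sW_{\pi_2}\to h^{1-d}\Lambda(X\setminus C)$. Composing this surjection with the morphisms of Proposition~\ref{prop:codim2} completes (ii).

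For (iii), take a compositum of the function fields of $\pi_1$ and $\pi_2$, and apply Lemma~\ref{lem:summand}. The last assertion follows from (i), (ii) and Theorem~\ref{thm:inj}.
\end{proof}

\begin{corollary}\label{cor:local}
A normal variety $X$ has DB singularities if and only if for every closed point $x$, every $i$ and every nonzero $\eta\in H^i_x(\OO_X)$ there are a log alteration $\pi$ of degree at most $3$ and a germ $s\in\sW_{\pi,x}$ with $s\eta\neq0$ in $H^i_x(\sW_\pi)$.
\end{corollary}

\begin{proof}
By Proposition~\ref{prop:action}, the map $s:\OO_X\to\sW_\pi$ factors through $\DB X$ near $x$. So the stated condition makes every map $H^i_x(\OO_X)\to H^i_x(\DB X)$ injective, and $X$ is Du~Bois.

Conversely, let $X$ be Du~Bois. Choose $\varphi:\sW_\pi[i]\to\omega_X^\bullet$ with $\deg\pi\leq3$ and image $\omega_X^{(i)}$. Choose germs $s_1,\dots,s_n$ whose images generate $\omega^{(i)}_{X,x}$. Multiplication by $s_k$ on $H^i_x(\OO_X)$ is the Matlis dual of evaluation at $s_k$,
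\[
\sExt^{-i}(\sW_\pi,\omega_X^\bullet)_x\to\omega^{(i)}_{X,x}.
\]
The sum of these evaluation maps is surjective. Hence no nonzero class is killed by all the $s_k$.
\end{proof}

\section{The non-normal case}\label{sec:nonnormal}

A smooth alteration of $X$ factors through the normalization. To treat non-normal $X$ we must therefore allow singular covers.

\begin{definition}
Let $Y$ be a scheme of pure dimension $d$, and put $\Sigma=\Sing Y$. Let $\rho:\widetilde Y\to Y$ be a resolution that is an isomorphism outside $\Sigma$, with $F=\rho^{-1}(\Sigma)$ a simple normal crossing divisor. We put
\[
\omega_Y^{\log}=\omega_Y\cap\rho_*\omega_{\widetilde Y}(F),
\]
where the intersection is taken inside the sheaf of rational $d$-forms.
\end{definition}

The next lemma comes from the diagram in the proof of \cite[Theorem 4.11]{KSS}.

\begin{lemma}\label{lem:log}
We have $\omega_Y^{\log}=\uw_Y^{(d)}$. If $p:Y\to X$ is projective, then $p_*\omega_Y^{\log}\simeq h^{-d}\Lambda(Y)$.
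\end{lemma}

\begin{proof}
Since $\dim\Sigma<d$, dualizing \eqref{eq:triangle} gives a commutative diagram with exact rows
\[
\xymatrix{
0\ar[r]&\uw_Y^{(d)}\ar[r]\ar[d]&\rho_*\omega_{\widetilde Y}(F)\ar[r]\ar[d]&\uw_\Sigma^{(d-1)}\ar[d]\\
0\ar[r]&\omega_Y\ar[r]&\sHom_Y(\mathscr I_\Sigma,\omega_Y)\ar[r]&\omega_\Sigma^{(d-1)}.}
\]
The left square consists of inclusions of sheaves of rational forms. The right vertical map is injective by Theorem~\ref{thm:inj}. This proves the first assertion. The second holds because $\Lambda(Y)=Rp_*\gr_0\bD_Y$, and $\gr_0\bD_Y$ has no cohomology below degree $-d$.
\end{proof}

\begin{theorem}\label{thm:nonnormal}
A scheme $X$ of dimension $d$ has DB singularities if and only if for every $i$ there are a projective morphism $p:Y\to X$, with $Y$ of pure dimension $d$, and a morphism $p_*\omega_Y^{\log}[i]\to\omega_X^\bullet$ with image $\omega_X^{(i)}$. If $X$ is equidimensional and $S_2$, one may take $p$ finite of degree at most $3$.
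\end{theorem}

\begin{proof}
By Lemma~\ref{lem:log} and Corollary~\ref{cor:factor}, every such image is contained in $\uw_X^{(i)}$. We show that $\uw_X^{(i)}$ is attained.

Apply Proposition~\ref{prop:Lefschetz} with $C=\emptyset$, with $T$ an abelian variety of dimension $d$, and with $r=d$. The part of $\Gamma$ over $Z_m\setminus Z_{m+1}$ has dimension at most $\dim Z_m+m\leq d$. Let $Y$ be the union of the $d$-dimensional components of $\Gamma$. Then $h^{-d}\Lambda(Y)\simeq h^{-d}\Lambda(\Gamma)$ by Lemma~\ref{lem:Lambda}(a) and (c). For $0\leq i\leq d$, the composite
\[
p_*\omega_Y^{\log}[d]\to\Lambda(\Gamma)\to\Lambda(X\times T)\to\Lambda(X)[d-i]
\]
is surjective on $h^{-d}$. Shifting it and composing with $\tau$ proves the first statement.

Now let $X$ be equidimensional and $S_2$. For $i=d$ take $Y=X$. For $i<d$ we may assume that $d\geq3$. Given Proposition~\ref{prop:codim2}, it suffices to prove Proposition~\ref{prop:cubic} with $p_*\omega_Y^{\log}$ in place of $\sW_\pi$. The first two paragraphs of that proof apply unchanged. In their notation, let $\Gamma^*$ now be the part of $\Gamma$ over $X\setminus N$. It has pure dimension $d$ and is finite of degree at most $3$ over $X\setminus N$. By Zariski's main theorem it is a dense open subset of a scheme $Y$ finite over $X$, and $Y\setminus\Gamma^*$ lies over $N$. Both $Y\setminus\Gamma^*$ and $\Gamma\setminus\Gamma^*$ have dimension at most $d-2$. Hence $h^{-d}\Lambda(\Gamma)\simeq h^{-d}\Lambda(Y)\simeq p_*\omega_Y^{\log}$.
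\end{proof}

\section{When a resolution suffices}

In this section $\pi:X'\to X$ is a log resolution of a normal variety of dimension $d$. By Lemmas~\ref{lem:summand} and~\ref{lem:log}, $\sW_\pi=\uw_X^{(d)}\subseteq\omega_X$. This inclusion is an equality in codimension one. As $\omega_X$ is reflexive, it is an equality as soon as the two sheaves are abstractly isomorphic.

\begin{theorem}\label{thm:ext}
Suppose that $\sExt^j(\omega_X,\omega_X)=0$ for $1\leq j\leq d-2$. Then $X$ has DB singularities if and only if $\pi_*\omega_{X'}(G)\simeq\omega_X$.
\end{theorem}

\begin{proof}
The condition says that $\uw_X^{(d)}=\omega_X^{(d)}$, so it is necessary. Assume that it holds. Then Proposition~\ref{prop:action} applies to $\omega_X$, and the adjoint of $\mu$ factors the natural map $\OO_X\to R\sHom_X(\omega_X,\omega_X)$ as
\[
\OO_X\to\DB X\to R\sHom_X(\omega_X,\omega_X).
\]
Since $X$ is normal, $\sHom_X(\omega_X,\omega_X)=\OO_X$. By the hypothesis, the cone of the composite thus has no cohomology below degree $d-1$. So the composite is injective on $H^i_x$ for every closed point $x$ and every $i\leq d-1$. The same is then true of $\OO_X\to\DB X$. Hence $\uw_X^{(i)}=\omega_X^{(i)}$ for $i\leq d-1$ as well.
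\end{proof}

A standard cone computation shows that some hypothesis is needed.

\begin{example}\label{ex:naive}
Let $B$ be a smooth projective curve of genus at least two. Put $V=B\times\bP^1$ and $L=\omega_B\boxtimes\OO(1)$. The cone $X=\Spec\bigoplus_{a\geq0}H^0(V,L^a)$ is resolved by $X'=\Spec_V\bigoplus_{a\geq0}L^a$, with $G\simeq V$. The sheaf $\omega_X$ corresponds to $\bigoplus_{a\in\mathbb Z}H^0(V,\omega_V\otimes L^a)$, and $\pi_*\omega_{X'}(G)$ to the part with $a\geq0$. The terms with $a<0$ vanish, so $(*)$ holds. On the other hand, \eqref{eq:triangle} gives $h^1(\DB X)=\bigoplus_{a>0}H^1(V,L^a)$. As $H^1(V,L)\neq0$, the cone is not Du~Bois.
\end{example}

\section{Double covers do not suffice}

\begin{theorem}\label{thm:sharp}
For every $d\geq3$ there is a normal DB variety $X$ of dimension $d$ such that no morphism $\sW_\pi[d-1]\to\omega_X^\bullet$ with $\deg\pi\leq2$ has image $\omega_X^{(d-1)}$.
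\end{theorem}

The obstruction is the following.

\begin{lemma}\label{lem:obstruction}
Let $g:Y\to X$ be a projective surjective morphism of $d$-dimensional varieties, where $Y$ has rational singularities. Let $\sF$ be a sheaf that is a direct summand of $Rg_*\mathscr N$ for a coherent sheaf $\mathscr N$. Then every morphism $\sF[d-1]\to\omega_X^\bullet$ has image zero.
\end{lemma}

\begin{proof}
Extend the morphism by zero to $Rg_*\mathscr N[d-1]$. By Grothendieck duality it factors through $Rg_*\omega_Y^\bullet$. By Grauert-Riemenschneider vanishing, this complex is concentrated in degree $-d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
We use Mumford's ruled surface $f:V\to B$ over a curve of genus at least two \cite[Example 1.5.2]{Laz}. Its tautological class $\xi$ has $\xi^2=0$ and positive degree on every curve. The nef cone is spanned by $\xi$ and the class of a fiber. Consequently, an effective divisor on $V$ is either ample or has degree zero on the fibers of $f$.

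Choose an ample $L$ with $H^j(V,L^a)=0$ for all $j,a>0$. Put $S=\mathbb A^{d-3}$ and
\[
X_1=\Bigl(\Spec_V\bigoplus_{a\geq0}L^a\Bigr)\times S,\quad
X_2=\Bigl(\Spec_B\bigoplus_{a\geq0}f_*L^a\Bigr)\times S,\quad
X=\Bigl(\Spec\bigoplus_{a\geq0}H^0(L^a)\Bigr)\times S.
\]
There are projective birational morphisms $X_1\xrightarrow{\alpha}X_2\xrightarrow{\beta}X$. They contract the divisor $W=V\times S$ first to $B\times S$ and then to $S$, and they are isomorphisms elsewhere. Put $\rho=\beta\alpha$.

The variety $X_2$ has rational singularities, because $R^1f_*L^a=0$ for $a\geq0$. By the choice of $L$ we have $R\rho_*\OO_{X_1}(-W)=\mathscr I_S$, so $X$ is Du~Bois by \eqref{eq:triangle}. The second local cohomology of the three-dimensional cone at its vertex contains $H^1(V,\OO_V)\neq0$. Hence $\omega_X^{(d-1)}$ has support $S$. It therefore suffices to show that, after $S$ is replaced by a dense open subset, $\sW_\pi$ is a direct sum of sheaves to which Lemma~\ref{lem:obstruction} applies.

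Since $H^0(V,\omega_V)=0$, we have $\sW_\rho=\rho_*\omega_{X_1}=R\rho_*\omega_{X_1}$. This settles degree one.

Let $\deg\pi=2$, and let $Y$ be the normalization of $X_1$ in $\bC(X')$. Let $D\subset X_1$ be the union of the components of the branch divisor other than $W$. By Lemma~\ref{lem:summand} we may choose the model $X'$ freely. We take an equivariant resolution of $Y$ that is an isomorphism away from $D$, and on which the reduced preimage $H$ of $W\cup D$ has simple normal crossings. The involution splits $\sW_\pi$ as $\sW_\rho\oplus\sW^-$. The line bundle $\OO_{X_1}(D)|_W$ is the pull-back of an effective line bundle $M$ on $V$. There are two cases.

Suppose first that $M$ is ample. Each component of $H-G$ is a ramification divisor, and so is fixed pointwise by the involution. An anti-invariant form with logarithmic poles has zero residue along it. Thus $\sW^-$ is the anti-invariant summand of $\pi_*\omega_{X'}(H)$. For small rational $\epsilon>0$ the divisor $D+\epsilon W$ is $\rho$-nef. A small positive multiple of its pull-back to $X'$ is $\pi$-nef and $\pi$-big, and its round-up is $H$. Relative Kawamata-Viehweg vanishing gives $\pi_*\omega_{X'}(H)=R\pi_*\omega_{X'}(H)$. So Lemma~\ref{lem:obstruction} applies to $\sW^-$.

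Suppose now that $M$ has degree zero on the fibers of $f$. Then $D\cap W$ does not dominate $B\times S$. After shrinking $S$, we may therefore assume that $\alpha(D)$ is finite over $X$. Let $\sigma:X'\to X_2$ be the induced morphism. Over $X_2\setminus\alpha(D)$ the divisor $G$ is \'etale over $W$, so its fibers over $B\times S$ are disjoint unions of projective lines. Hence $\sigma_*\omega_G=0$ there, and the quotient
\[
\sigma_*\omega_{X'}(G)/\sigma_*\omega_{X'}
\]
is supported on $\alpha(D)$. This quotient has no higher direct images under $\beta$. Neither does $\sigma_*\omega_{X'}$, by Grauert-Riemenschneider vanishing for $\sigma$ and $\pi$. It follows that $\sW_\pi=R\beta_*(\sigma_*\omega_{X'}(G))$, and Lemma~\ref{lem:obstruction} applies with $g=\beta$.
\end{proof}

\begin{thebibliography}{KSS10}

\bibitem[Bei87]{Bei} A.~Beilinson, \emph{On the derived category of perverse sheaves}, in: $K$-theory, arithmetic and geometry, Lecture Notes in Math. 1289, Springer, 1987.

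\bibitem[BBD82]{BBD} A.~Beilinson, J.~Bernstein and P.~Deligne, \emph{Faisceaux pervers}, Ast\'erisque 100 (1982).

\bibitem[BST15]{BST} M.~Blickle, K.~Schwede and K.~Tucker, \emph{$F$-singularities via alterations}, Amer. J. Math. 137 (2015).

\bibitem[Bru76]{Bru} W.~Bruns, \emph{``Jede'' endliche freie Aufl\"osung ist freie Aufl\"osung eines von drei Elementen erzeugten Ideals}, J. Algebra 39 (1976).

\bibitem[CDO26]{CDO} Q.~Chen, B.~Dirks and S.~Olano, \emph{Filtrations on local cohomology and injectivity theorems}, arXiv:2609.16196.

\bibitem[DB81]{DB} P.~Du~Bois, \emph{Complexe de de Rham filtr\'e d'une vari\'et\'e singuli\`ere}, Bull. Soc. Math. France 109 (1981).

\bibitem[GK14]{GK} P.~Graf and S.~J. Kov\'acs, \emph{Potentially Du Bois spaces}, J. Singul. 8 (2014).

\bibitem[KK10]{KK} J.~Koll\'ar and S.~J. Kov\'acs, \emph{Log canonical singularities are Du Bois}, J. Amer. Math. Soc. 23 (2010).

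\bibitem[Kov99]{Kov99} S.~J. Kov\'acs, \emph{Rational, log canonical, Du Bois singularities: on the conjectures of Koll\'ar and Steenbrink}, Compositio Math. 118 (1999).

\bibitem[Kov25]{Kov25} S.~J. Kov\'acs, \emph{Complexes of differential forms and singularities: the injectivity theorem}, arXiv:2505.09912.

\bibitem[KS16]{KS} S.~J. Kov\'acs and K.~Schwede, \emph{Du Bois singularities deform}, Adv. Stud. Pure Math. 70 (2016).

\bibitem[KSS10]{KSS} S.~J. Kov\'acs, K.~Schwede and K.~E. Smith, \emph{The canonical sheaf of Du Bois singularities}, Adv. Math. 224 (2010); arXiv:0801.1541.

\bibitem[Laz04]{Laz} R.~Lazarsfeld, \emph{Positivity in algebraic geometry I}, Springer, 2004.

\bibitem[MS18]{MS} L.~Ma and K.~Schwede, \emph{A Kunz-type characterization of regular rings via alterations}, arXiv:1810.08172.

\bibitem[McD23]{McD} P.~M. McDonald, \emph{Multiplier ideals and klt singularities via (derived) splittings}, arXiv:2307.07906.

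\bibitem[MP22]{MP} M.~Musta\c t\u a and M.~Popa, \emph{Hodge filtration on local cohomology, Du Bois complex and local cohomological dimension}, Forum Math. Pi 10 (2022).

\bibitem[Par23]{Park} S.~G. Park, \emph{Du Bois complex and extension of forms beyond rational singularities}, arXiv:2311.15159.

\bibitem[Sai88]{Sai88} M.~Saito, \emph{Modules de Hodge polarisables}, Publ. Res. Inst. Math. Sci. 24 (1988).

\bibitem[Sai90]{Sai90} M.~Saito, \emph{Mixed Hodge modules}, Publ. Res. Inst. Math. Sci. 26 (1990).

\bibitem[Sai00]{Sai00} M.~Saito, \emph{Mixed Hodge complexes on algebraic varieties}, Math. Ann. 316 (2000).

\bibitem[Sch07]{Sch} K.~Schwede, \emph{A simple characterization of Du Bois singularities}, Compos. Math. 143 (2007).

\end{thebibliography}

\end{document}
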